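\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tot}{\operatorname{tot}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\com}{\overline{\operatorname{com}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{A short proof of homogeneity for Koszul matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

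\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Polishchuk's theorem that the cohomology classes produced by a
Fourier--Mukai functor with a Koszul matrix factorization as its kernel lie, after a Todd correction,
in a single degree. An explicit filtration shows that the induced map on Hochschild homology factors through
the cohomology of a smooth projective hypersurface, and the second Adams operation then determines the degree.
The argument applies to every quasihomogeneous polynomial with an isolated singularity, which is the generality
conjectured by Polishchuk. It gives the dimension property of the Polishchuk--Vaintrob
cohomological field theory for all such polynomials.
\end{abstract}

\section{Introduction}

\subsection{The dimension property}

Let $W\in\C[x_1,\ldots,x_n]$ be quasihomogeneous of degree $d$ for positive integer weights $d_1,\ldots,d_n$,
and suppose that it has an isolated singularity, so that $dW$ has no zeros outside the origin.
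Fix a finite group $G$ of diagonal symmetries of $W$ which contains the exponential grading element.
Fan, Jarvis and Ruan \cite{FJR} attached a cohomological field theory to $(W,G)$ by analytic methods.
Polishchuk and Vaintrob \cite{PV-CohFT} gave an algebraic counterpart based on matrix factorizations.
Their theory is assembled from maps
$$\phi_g(\gamma_1,\ldots,\gamma_r):H(W_{\gamma_1})^G\ot\ldots\ot H(W_{\gamma_r})^G\to H^*(\cS,\C),
\qquad \gamma_i\in G.$$
Here $W_\gamma$ is the restriction of $W$ to the fixed space of $\gamma$, and $H(W_\gamma)$ is its Milnor ring
tensored with a volume form. The stack $\cS$ parametrizes $r$-pointed curves $C$ of genus $g$ with a generalized
spin structure $(\cL_1,\ldots,\cL_n)$ of type $(\gamma_1,\ldots,\gamma_r)$. As in \cite{P}, a Todd class correction
is included in $\phi_g$ (see Section \ref{dim-sec}).

Put $n_i=\dim(\A^n)^{\gamma_i}$ and $D_g=-\sum_j\chi(C,\cL_j)$. The {\it dimension property}, also called the
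Homogeneity Conjecture \cite[Sec.~5.6]{PV-CohFT}, is the inclusion
\begin{equation}\label{dim-eq}
\operatorname{im}\phi_g(\gamma_1,\ldots,\gamma_r)\subset H^{2D_g+n_1+\ldots+n_r}(\cS,\C).
\end{equation}
It was verified in \cite[Cor.~5.6.5]{PV-CohFT} when the spaces $H(W_\gamma)^G$ are spanned by Chern characters of
Koszul matrix factorizations. This covers invertible polynomials with their maximal symmetry groups
\cite[Prop.~2.9]{HPSV}. Polishchuk \cite{P} proved \eqref{dim-eq} for every $G$ under the hypothesis
\begin{equation}\label{hyp-eq}
W(y_1^{d_1},\ldots,y_n^{d_n})\ \text{ has an isolated singularity.}
\end{equation}
Our aim is to give a simpler proof of his result. The proof does not need \eqref{hyp-eq}.

\begin{thm}\label{dim-thm}
The dimension property \eqref{dim-eq} holds for every pair $(W,G)$ as above.
\end{thm}

As in \cite{P}, this follows from a statement in which no moduli spaces appear.

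\subsection{Purity for functors with Koszul kernels}\label{setup-sec}

Let $\G_m$ act on $\A^n$ with weights $d_1,\ldots,d_n$, and trivially on a smooth projective variety $X$.
Write $\{m\}$ for the twist by the character $\lambda\mapsto\lambda^m$. Suppose we are given:
\begin{itemize}
\item equivariant vector bundles $A$ and $B$ on $X$, with the projection $p:\tot(A)\to X$;
\item an equivariant surjection $z:A\to\OO_X^n$, where the target has weights $d_1,\ldots,d_n$,
which defines a smooth morphism $Z:\tot(A)\to\A^n$;
\item invariant sections $\alpha$ of $p^*B^\vee\{d\}$ and $\beta$ of $p^*B$ with
$\langle\alpha,\beta\rangle=-Z^*W$, whose set of common zeros is the zero section.
\end{itemize}
Let $P=\{\alpha,\beta\}$ be the corresponding Koszul matrix factorization of $-Z^*W$, and let $\MF_{\G_m}(W)$
be the dg-category of equivariant matrix factorizations of $W$ (see Section \ref{mf-sec}). The dg-functor
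$$\Phi:\MF_{\G_m}(W)\to D^b(X),\qquad \Phi(E)=p_*(Z^*E\ot P),$$
induces a map
$$\phi:HH_*(\MF_{\G_m}(W))\to HH_*(X)\simeq H^*(X,\C).$$

\begin{thm}\label{main-thm}
Set $D=2\rk B-2\rk A+n$. For every $\xi\in HH_*(\MF_{\G_m}(W))$,
$$\Td(A)^{-1}\Td(B)\,\phi(\xi)\in H^D(X,\C).$$
\end{thm}

Under the hypothesis \eqref{hyp-eq} this is \cite[Thm.~1.2.1]{P}. The general case is conjectured in
\cite[Sec.~1.3]{P}.

\subsection{Outline of the proof}

The proof in \cite{P} composes $\Phi$ with its adjoint. The kernel of the composite comes from a Koszul matrix
factorization of zero, whose homogeneity is imported from \cite{PV-Wc} and \cite{Chiodo}. Returning from the composite to
$\Phi$ requires a positivity statement. It is obtained from Orlov's theorem, rational lattices in Hochschild homology,
formulas for the canonical pairing, and the Hodge--Riemann relations.

We keep the idea of reducing to a factorization of zero, but we factor $\phi$ itself. No adjoint, pairing or
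positivity is then needed, and we never compute $HH_*(\MF_{\G_m}(W))$. After a finite graded substitution,
$W$ becomes a homogeneous polynomial $\wt W$ defining a smooth hypersurface $Y\subset\P^{n-1}$.
The potential vanishes on the lines parametrized by $Y$. Restricting $P$ to these lines gives a Koszul
factorization of zero, and hence a complex $K$ on $Y\times X$. There are three steps.
\begin{enumerate}
\item The map $\phi$ factors through the correspondence $\ch(K)$. This comes from the identity
\begin{equation}\label{SK-eq}
\wt W(sy)-\wt W(ty)=\prod_{\zeta^d=1}(s-\zeta t)\cdot\wt W(y).
\end{equation}
Each linear factor contributes the same positive multiple of $\phi$, the last factor contributes a map that passes through
$H^*(Y)$, and the contributions add up to zero.
\item The class $\ch(K)$ involves only the primitive middle cohomology of $Y$. This comes in the same way
from $\wt W(ty)=t^d\,\wt W(y)$.
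\item After a Todd correction, $\ch(K)$ has total degree $D+n-2$. We prove this by computing the trace of the
transposition on $K\ot K$, which also reproves, in cohomology, the input from \cite{PV-Wc} and \cite{Chiodo}.
\end{enumerate}

Several of the ideas have earlier sources. The parametrization behind \eqref{SK-eq} is the one used by Shioda and Katsura
\cite{SK} for Fermat varieties. The substitution $x_i=y_i^{d_i}$ appears in \cite{MPSW} and \cite{P}. We replace it by a
general one, in the spirit of the Bertini argument of \cite{KV}, and this is what removes \eqref{hyp-eq}.
Step 3 combines Atiyah's description of Adams operations \cite{Atiyah} with Nori's approach to
Riemann--Roch \cite{Nori}. Adams operations on matrix factorizations, with their values on Koszul factorizations
over a ring, are due to Brown, Miller, Thompson and Walker \cite{BMTW}.

Another line of work describes invariants of matrix factorizations by differential forms.
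See \cite{KP} for Chern characters and \cite{Kim} for the canonical pairing and Riemann--Roch.
Favero and Kim \cite{FK} use such forms in place of Hochschild homology to define invariants of gauged linear sigma models,
and they prove a homogeneity statement for those invariants. The Hodge theory of matrix factorizations is studied further in
\cite{BW}. We use none of these results.

Section \ref{prelim-sec} fixes notation and states the two facts about Hochschild homology that we quote.
Section \ref{hyp-sec} contains steps 1 and 2. Section \ref{homog-sec} contains step 3 and the proofs of the theorems.

\medskip
\noindent{\it Conventions.} We work over $\C$, and cohomology has complex coefficients. For $S$ smooth and projective,
$D^b(S)$ is the dg-quotient of the category of complexes of quasicoherent sheaves with bounded coherent cohomology by the
exact complexes. We identify $HH_*(S)$ with $\bigoplus H^q(S,\Omega^p)=H^*(S)$ by the Hochschild--Kostant--Rosenberg
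isomorphism, and take characteristic classes and push-forwards in Hodge cohomology.

\section{Preliminaries}\label{prelim-sec}

\subsection{Maps on Hochschild homology}

We use the following two standard results.

\medskip
\noindent{\it Additivity} (\cite[Secs.~5.1, 5.3]{Keller}). The map $F_*$ induced on Hochschild homology by a dg-functor
$F:{\mathcal C}\to D^b(S)$ depends only on the class of $F$ in the Grothendieck group of quasi-functors, and is additive in
this class. In particular, $F_*$ is unchanged by natural quasi-isomorphisms and by even shifts, and a functorial short exact
sequence of complexes $0\to F'\to F\to F''\to 0$ gives $F_*=F'_*+F''_*$.

\medskip
\noindent{\it Fourier--Mukai functors} (\cite[Thm.~1.2]{MS}, \cite{Ram}). Let $Y$ and $X$ be smooth and projective,
and let $\Phi_K:D^b(Y)\to D^b(X)$ be the functor with kernel $K\in D^b(Y\times X)$. Then for $\eta\in H^*(Y)$,
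\begin{equation}\label{FM-eq}
(\Phi_K)_*(\eta)=\pr_{X*}\bigl(\pr_Y^*(\eta\cdot\Td_Y)\cdot\ch(K)\bigr).
\end{equation}

We will represent kernels by unbounded complexes of flat sheaves. On a smooth variety, an exact complex of flat
quasicoherent sheaves has flat cycle sheaves, because these are syzygies of arbitrarily high order. It therefore stays exact
when tensored with any complex. So tensor products preserve quasi-isomorphisms between complexes of flat sheaves,
and such complexes compute derived tensor products.

\subsection{Matrix factorizations}\label{mf-sec}

Let $w$ be a function of weight $d$ on a $\G_m$-scheme $T$. A {\it factorization} $M$ of $w$ consists of equivariant
quasicoherent sheaves $M_0$, $M_1$ and equivariant maps $\delta:M_1\to M_0$, $\delta:M_0\to M_1\{d\}$ with $\delta^2=w$.
It is a {\it matrix factorization} if $M_0$ and $M_1$ are vector bundles. Potentials add under tensor product.
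The objects of $\MF_{\G_m}(W)$ are thus built from graded free $\C[x]$-modules, and its morphism complexes are spanned by
the $\C[x]$-linear maps of weights divisible by $d$.

Let $B$ be an equivariant bundle on $T$, and let $\alpha$, $\beta$ be invariant sections of $B^\vee\{d\}$ and $B$.
The {\it Koszul matrix factorization} $\{\alpha,\beta\}$ of $\langle\alpha,\beta\rangle$ is
$\bigoplus_k\bigwedge^kB^\vee\{\lfloor k/2\rfloor d\}$, graded by the parity of $k$, with $\delta=\alpha\wedge{}+\iota_\beta$.

Call a factorization {\it locally contractible} if its identity map is locally null-homotopic, ignoring the $\G_m$-action.
This property is preserved by pull-backs and by tensoring with any factorization. The factorization $\{\alpha,\beta\}$ has
it away from the common zeros of $\alpha$ and $\beta$: a homotopy is $e\wedge{}$ with $\langle e,\beta\rangle=1$,
or $\iota_e$ with $\langle\alpha,e\rangle=1$. Every $E\in\MF_{\G_m}(W)$ has it away from the origin, since
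$\delta\,\partial_i\delta+\partial_i\delta\,\delta=\partial_iW$.

Suppose that $\G_m$ acts trivially on $S$. A factorization $M$ of zero on $S$ gives complexes $C_j(M)$, $j\in\Z$, with terms
$$C_j(M)^{2m}=(M_0\{j+md\})^{\G_m},\qquad C_j(M)^{2m-1}=(M_1\{j+md\})^{\G_m}.$$
We regard $M$ as the $\Z$-graded complex $\com(M)=\bigoplus_{j=0}^{d-1}C_j(M)$, whose underlying $\Z/2$-graded complex is $M$.
This is the convention of \cite{P}, and it is understood in the definition of $\Phi$. We have
\begin{gather*}
C_j(M\{m\})=C_{j+m}(M),\qquad C_{j+d}(M)=C_j(M)[2],\\
C_j(M\ot M')=\bigoplus_{i=0}^{d-1}C_i(M)\ot C_{j-i}(M').
\end{gather*}
Hence, up to even shifts of functorial direct summands, $\com$ is unaffected by twists and commutes with tensor products.
Such shifts change neither classes in $K_0(S)$ nor, by additivity, maps on Hochschild homology. From now on we omit
these shifts, and the twists $\{m\}$, from the notation.

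For a scheme affine over $\P^{n-1}\times S$, we compute the derived push-forward to $S$ by the \v Cech complex of the standard
covering of $\P^{n-1}$. This is an exact dg-functor. For affine morphisms we use the ordinary push-forward.
If a coherent factorization of zero is locally contractible outside a closed subset proper over $S$, then its cohomology
sheaves have proper support, so its push-forward lies in $D^b(S)$.

Steps 1 and 2 both rest on the next observation.

\begin{lem}\label{div-lem}
Let $M$ be a matrix factorization of a non-zero-divisor $w$ on $T$. Suppose that
$\operatorname{div}(w)=T_0+\ldots+T_m$, where the $T_j$ are invariant effective Cartier divisors.
Then the complex $M/wM$ is exact, and it has a filtration, functorial in $M$, with quotients
$$M(-T_0-\ldots-T_{j-1})|_{T_j},\qquad 0\le j\le m.$$
\end{lem}

\begin{proof}
Since $\delta^2=w$, the map $\delta$ is injective. If $\delta u=wv=\delta^2v$ for local sections $u,v$,
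then $u=\delta v$. This proves exactness. The filtration is given by the images of the subsheaves $M(-T_0-\ldots-T_{j-1})$.
\end{proof}

\section{Passing to a projective hypersurface}\label{hyp-sec}

In this section we keep the notation of Section \ref{setup-sec} and assume that $n\ge1$. Write $\P=\P^{n-1}$.

\subsection{The hypersurface and the kernel}

\begin{lem}\label{Bertini-lem}
There are forms $f_i\in\C[y_1,\ldots,y_n]$ of degrees $d_i$ such that $f=(f_1,\ldots,f_n):\A^n\to\A^n$ is finite and
$\wt W=f^*W$ defines a smooth hypersurface $Y\subset\P$ (empty if $n=1$).
\end{lem}

Under the hypothesis \eqref{hyp-eq} one can simply take $f_i=y_i^{d_i}$.

\begin{proof}
The tuples $f$ with no common zero on $\P$ form an open set $U$ in the vector space of all tuples, and $U$ contains
$(y_i^{d_i})$. Each $f\in U$ is finite and surjective, so $f^*W\ne0$. The evaluation map
$U\times(\A^n\setminus0)\to\A^n\setminus0$ is smooth, because for fixed $y\ne0$ the linear map $f\mapsto f(y)$ is surjective.
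The map $W:\A^n\setminus0\to\A^1$ is also smooth. So the subscheme $W(f(y))=0$ of $U\times(\A^n\setminus0)$ is smooth.
By generic smoothness, its fiber over a general $f\in U$ is smooth. This fiber is the punctured cone over $Y$.
\end{proof}

Fix such an $f$. Let $q:L\to\P$ be the total space of $\OO_\P(-1)$, with $\G_m$ scaling the fibers, and let $t$ be the
tautological section of $q^*\OO_\P(-1)$. Let $\rho:L\to\A^n$ be the blow-down map followed by $f$. It is equivariant, the set
$\rho^{-1}(0)$ is the zero section, and
$$\rho^*W=t^d\,\wt W,$$
where $\wt W$ is viewed as a section of $\OO_\P(d)$. On schemes over $\P$, we write $(j)$ for the twist by $\OO_\P(j)$
and use a subscript $Y$ for the preimage of $Y$.

Set $V=L\times_{\A^n}\tot(A)$ and $A_0=\ker(z)$. The projection $\nu:V\to\P\times X$ is the composite
\begin{equation}\label{tower-eq}
V\to L\times X\to\P\times X
\end{equation}
of a torsor under $A_0$ and the line bundle $\OO_\P(-1)$. The pull-back $P_V$ of $P$ to $V$ is a Koszul matrix factorization
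of $-t^d\,\wt W$. At a common zero of its two sections, the component in $\tot(A)$ vanishes, and hence so does the component in $L$.
Thus the common zeros form the zero section $\P\times X\subset V$.

The potentials vanish over $Y$. We therefore obtain a complex of flat sheaves
$$K=\nu_*(P_V|_{V_Y})\in D^b(Y\times X)$$
and a dg-functor
$$\Theta:\MF_{\G_m}(W)\to D^b(Y),\qquad \Theta(E)=q_*(\rho^*E|_{L_Y})(d).$$

\subsection{Factoring the map on Hochschild homology}

\begin{prop}\label{factor-prop}
We have $(\Phi_K)_*\circ\Theta_*=-d\deg(f)\cdot\phi$.
\end{prop}

\begin{proof}
Let $T=L\times_\P V$, and let $s$ and $t$ be the tautological sections coming from the first and second factors.
For $E\in\MF_{\G_m}(W)$, the external product $M=\rho^*E\boxtimes P_V$ on $T$ is a matrix factorization of
$$w=(s^d-t^d)\,\wt W.$$
It is locally contractible outside the zero section $\P\times X\subset T$. Fix a primitive $d$th root of unity $\zeta$. Then
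$\operatorname{div}(w)=T_0+\ldots+T_{d-1}+T_Y$, where $T_j=\{s=\zeta^jt\}$ and $\OO_T(-T_j)\simeq\OO_T(1)$.
By Lemma \ref{div-lem}, the exact complex $M/wM$ has a filtration with quotients
$$M(j)|_{T_j}\quad(0\le j<d)\qquad\text{and}\qquad M(d)|_{T_Y}.$$
Pushing these quotients forward to $X$ gives $d+1$ dg-functors of $E$ with values in $D^b(X)$. By additivity, the maps they
induce on Hochschild homology add up to zero. It suffices to show that the last functor induces $(\Phi_K)_*\Theta_*$, and that each
of the others induces $\deg(f)\phi$.

The divisor $T_Y$ is the fiber product of $L_Y\times X$ and $V_Y$ over $Y\times X$, and both factors are affine over $Y\times X$.
So the push-forward of $M(d)|_{T_Y}$ to $Y\times X$ is $\pr_Y^*\Theta(E)\ot K$. Hence the last functor is $\Phi_K\circ\Theta$.

Now let $0\le j<d$. The second projection identifies $T_j$ with $V$, and $M|_{T_j}$ with the pull-back of
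$Z^*(\zeta^j)^*E\ot P$ from $\tot(A)$. The action of $\zeta^j\in\G_m$ commutes with all maps of weight divisible by $d$,
so it gives an isomorphism $(\zeta^j)^*E\simeq E$ of dg-functors. Next, $V\to\tot(A)$ is the base change of $\rho$ by the flat
map $Z$. Since $j\ge0$, the sheaf $\OO_L(j)$ has no higher cohomology, and
$$N_j:=H^0(L,\OO_L(j))=\bigoplus_{m\ge j}\C[y]_m$$
is a finitely generated graded $\C[x]$-module of rank $\deg(f)$. By base change and the projection formula,
the $j$th functor is naturally quasi-isomorphic to
$$E\mapsto p_*\bigl(Z^*(E\ot N_j)\ot P\bigr).$$
This expression is exact in the module $N_j$, and a graded free module of rank one in place of $N_j$ gives the map $\phi$.
Taking a finite graded free resolution of $N_j$ and using additivity, we see that the $j$th functor induces $\deg(f)\phi$.
\end{proof}

\subsection{Primitivity of the kernel}

\begin{prop}\label{prim-prop}
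Let $i:Y\times X\to\P\times X$ be the embedding. Then $i_*\ch(K)=0$.
\end{prop}

\begin{proof}
The potential of $P_V$ has divisor $d\cdot\{t=0\}+V_Y$, and $\{t=0\}=\P\times\tot(A_0)$.
Put $\kappa=[p_*(P|_{\tot(A_0)})]\in K_0(X)$. Applying Lemma \ref{div-lem} to $P_V$ and pushing forward by $\nu$, we get
$$\sum_{j=0}^{d-1}[\OO_\P(j)]\boxtimes\kappa+[i_*K(d)]=0\quad\text{in }K_0(\P\times X).$$
Restriction to $\{y\}\times X$, for a point $y\notin Y$, gives $d\kappa=0$. Hence $\ch(\kappa)=0$, and so $\ch(i_*K(d))=0$.
By Grothendieck--Riemann--Roch and the projection formula, $\ch(i_*K(d))$ is the product of $i_*\ch(K)$ with the invertible class
$\ch(\OO_\P(d))\Td(\OO_\P(d))^{-1}$.
\end{proof}

\section{Homogeneity}\label{homog-sec}

\subsection{Koszul matrix factorizations of zero}

When $V$ is a vector bundle, the next statement is \cite[Prop.~4.1.1]{P}, which is derived there from
\cite{PV-Wc} and \cite{Chiodo}. We give a direct proof. The notation in this subsection is independent of
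Section \ref{hyp-sec}.

\begin{prop}\label{zero-prop}
Let $S$ be smooth and projective, with trivial $\G_m$-action. Let $\nu:V\to S$ be a composite of equivariant maps
$V=V_m\to\ldots\to V_0=S$, where $V_i\to V_{i-1}$ is a torsor under the pull-back of a vector bundle $A_i$ on $S$.
Put $A=A_1\oplus\ldots\oplus A_m$. Let $Q=\{\alpha,\beta\}$ be a Koszul matrix factorization of zero on $V$, built from the
pull-back of an equivariant bundle $B$ on $S$. Assume that the common zero locus of $\alpha$ and $\beta$ is finite over $S$. Then
$$\Td(A)^{-1}\Td(B)\ch(\nu_*Q)\in H^{2(\rk B-\rk A)}(S).$$
\end{prop}

\begin{proof}
Put $C=\nu_*Q$, and for a bundle $F$ on $S$ put $\theta(F)=\sum_k[\bigwedge^kF^\vee]$. We claim that
\begin{equation}\label{Adams-eq}
\theta(A)\cdot\psi^2[C]=\theta(B)\cdot[C]\quad\text{in }K_0(S),
\end{equation}
where $\psi^2$ is the second Adams operation.

For a $\Z/2$-graded complex $N$ on $S$ with coherent cohomology and with an involution $\sigma$, let $N^\pm$ be the
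eigencomplexes and put $\tau(N)=[N^+]-[N^-]$. Here brackets denote even cohomology minus odd cohomology in $K_0(S)$, so
$\tau$ is additive in exact sequences. Consider the smooth schemes $\Delta_i=V\times_{V_i}V$, which form a chain
$$V\times_SV=\Delta_0\supset\Delta_1\supset\ldots\supset\Delta_m=V.$$
Let $\sigma$ act on $Q\boxtimes Q$ by transposing the factors, with the Koszul sign rule. Let $\tau_i$ be the value of $\tau$ on
the push-forward to $S$ of $(Q\boxtimes Q)|_{\Delta_i}$. This push-forward has coherent cohomology by the finiteness assumption.
Since $\theta(A)=\prod_i\theta(A_i)$, the claim follows from three equalities.

\smallskip
(a) $\tau_0=\psi^2[C]$. As $\nu$ is affine, $\tau_0=\tau(C\ot C)$. The complex $C$ has flat terms and lies in $D^b(S)$. It is
therefore connected to a bounded complex of vector bundles by quasi-isomorphisms of complexes of flat sheaves. These induce
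$\sigma$-equivariant quasi-isomorphisms of tensor squares. So we may assume that $C$ is a bounded complex of bundles, and compute
$\tau$ term by term. For $a\ne b$ the terms $C^a\ot C^b$ and $C^b\ot C^a$ are exchanged by $\sigma$, and together contribute zero.
The term $C^a\ot C^a$ contributes $(-1)^a([S^2C^a]-[\bigwedge^2C^a])=(-1)^a\psi^2[C^a]$.

\smallskip
(b) $\tau_i=\theta(A_i)\tau_{i-1}$. The difference of the two projections $\Delta_{i-1}\to V_i$ is a section of the pull-back of $A_i$,
and it changes sign under $\sigma$. Its zero scheme $\Delta_i$ has codimension $\rk A_i$, so its Koszul complex resolves
$\OO_{\Delta_i}$. This resolution is $\sigma$-equivariant if $\sigma$ acts on $\bigwedge^kA_i^\vee$ by $(-1)^k$. Tensor it with
$Q\boxtimes Q$, push forward to $S$, and apply $\tau$. The sign of $\sigma$ cancels the sign $(-1)^k$ in the alternating sum,
which gives (b).

\smallskip
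(c) $\tau_m=\theta(B)[C]$. The restriction of $Q\boxtimes Q$ to $\Delta_m$ is the Koszul factorization
$\{(\alpha,\alpha),(\beta,\beta)\}$ for $B\oplus B$, and $\sigma$ is induced by exchanging the summands. The change of coordinates
$(b,b')\mapsto(b+b',b-b')/\sqrt2$ identifies it with
$$\{\sqrt2\,\alpha,\sqrt2\,\beta\}\ot\nu^*{\textstyle\bigwedge}^\bullet B^\vee .$$
The first factor is $Q$ with a rescaled differential, so it has the same cohomology as $Q$, and $\sigma$ acts trivially on it.
The second factor has zero differential, and $\sigma$ acts on $\bigwedge^kB^\vee$ by $(-1)^k$. Again the signs cancel.

\smallskip
This proves \eqref{Adams-eq}. Let $\psi$ be the ring automorphism of $H^{\rm even}(S)$ that multiplies $H^{2k}(S)$ by $2^k$.
Then $\ch\circ\,\psi^2=\psi\circ\ch$. The identity $1+e^{-x}=(1-e^{-2x})/(1-e^{-x})$, applied to Chern roots, gives
$$\ch\theta(F)=2^{\rk F}\Td(F)\,\psi(\Td(F))^{-1}.$$
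So \eqref{Adams-eq} implies that $c=\Td(A)^{-1}\Td(B)\ch(C)$ satisfies $\psi(c)=2^{\rk B-\rk A}c$, which is the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{main-thm}}

If $n=0$, then $\Phi(E)=E\ot p_*P$. By \eqref{FM-eq}, applied with a point in place of $Y$, the class $\phi(\xi)$ is a multiple of
$\ch(p_*P)$, and the theorem follows from Proposition \ref{zero-prop}. If $n=1$, then $Y$ is empty and $\phi=0$ by
Proposition \ref{factor-prop}.

Let $n\ge2$, and consider the class
$$c=\Td(\OO_Y(-1))^{-1}\Td(A)^{-1}\Td(B)\ch(K)\in H^*(Y\times X).$$
Apply Proposition \ref{zero-prop} to the restriction of the tower \eqref{tower-eq} to $Y\times X$. Since $\Td(A_0)=\Td(A)$ and
$\rk A_0=\rk A-n$, it shows that $c$ has degree
$$2\bigl(\rk B-(\rk A-n+1)\bigr)=D+n-2.$$
On the other hand, $i_*c=0$ by Proposition \ref{prim-prop} and the projection formula. By the Lefschetz hyperplane theorem and
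Poincar\'e duality, the cohomology of $Y$ outside degree $n-2$ is spanned by powers of the hyperplane class, and the
push-forward $H^k(Y)\to H^{k+2}(\P)$ is injective for $k\ne n-2$. Hence $c\in H^{n-2}(Y)\ot H^*(X)$. Comparing degrees, we get
$$c\in H^{n-2}(Y)\ot H^D(X).$$
Finally, put $\eta=\Theta_*(\xi)\cdot\Td_Y\cdot\Td(\OO_Y(-1))\in H^*(Y)$. Proposition \ref{factor-prop} and \eqref{FM-eq} give
$$\Td(A)^{-1}\Td(B)\,\phi(\xi)=-\frac{1}{d\deg(f)}\,\pr_{X*}(\pr_Y^*\eta\cdot c),$$
and the right-hand side lies in $H^D(X)$. \qed

\subsection{Proof of Theorem \ref{dim-thm}}\label{dim-sec}

It remains to unwind the definition of $\phi_g$ in \cite[Secs.~4 and 5.1]{PV-CohFT}, as is done in \cite[Sec.~4.3]{P}.
The polynomial $W'=W_{\gamma_1}\oplus\ldots\oplus W_{\gamma_r}$, in $n_1+\ldots+n_r$ variables, is quasihomogeneous with an
isolated singularity. Let $\Gamma$ be the group of diagonal transformations generated by $G$ and the image of $\G_m$.
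Polishchuk and Vaintrob construct $\Gamma$-equivariant data $(A,B,z,\alpha,\beta)$ for $W'$ as in Section \ref{setup-sec}, with the
stack $\cS$ in place of $X$. The complex $A\to B$ represents the derived push-forward of $\bigoplus_j\cL_j$ from the universal curve,
so $\rk B-\rk A=D_g$.

A value of $\phi_g(\gamma_1,\ldots,\gamma_r)$ is obtained from a class in $HH_*(\MF_\Gamma(W'))$ by the following operations.
\begin{enumerate}
\item Apply the functor $E\mapsto p_*(Z^*E\ot\{\alpha,\beta\})$, which takes values in $G$-equivariant complexes on $\cS$, and
specialize at $1\in G$, that is, forget the $G$-action.
\item Pull back along a finite flat surjection $u:X\to\cS$ with $X$ smooth and projective, and identify $HH_*(X)$ with $H^*(X)$.
\item Apply the normalized push-forward $H^*(X)\to H^*(\cS)$ and multiply by $\Td(A)^{-1}\Td(B)$.
\end{enumerate}
Since $p$ is affine, $p_*$ commutes with base change by $u$. So, up to even shifts of its $G$-isotypic summands, the composite
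functor in the first two operations is the restriction $\MF_\Gamma(W')\to\MF_{\G_m}(W')$, followed by the functor $\Phi$ for the data
pulled back to $X$. The resulting class in $H^*(X)$ therefore lies in the image of $\phi$. By Theorem \ref{main-thm}, its product with
$u^*(\Td(A)^{-1}\Td(B))$ has degree $2D_g+n_1+\ldots+n_r$. Push-forward along $u$ preserves degrees, so the projection formula
gives \eqref{dim-eq}. \qed

\end{document}
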